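\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bV}{\mathbf{V}}
\begin{document}

\title{\bf Entropy bound for a charged rotating object \\ in equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
From the quantum null energy condition we obtain the bound
$S\leq 2\pi[\sqrt{(\mu R-e^2/6)^2-J^2}-e^2/2]$ for an isolated, weakly
gravitating object in equilibrium. It is stronger than the bound conjectured
by Bekenstein and Mayo. Without rotation it replaces the usual term $e^2/2$ by
$2e^2/3$, and this coefficient cannot be increased.
\end{abstract}

\thispagestyle{empty}

Bekenstein and Mayo \cite{bm}, Hod \cite{hod1} and Linet \cite{lin1,lin2},
following Zaslavskii \cite{zas}, have sharpened Bekenstein's bound \cite{bek}
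on the entropy $S$ of an object of mass $\mu$ and radius $R$ when it carries a
charge $e$. By lowering the object into a black hole, which in \cite{lin1} is
a weakly charged Kerr-Newman black hole, they found
\begin{equation}\label{old}
S\leq 2\pi\left(\mu R-\frac{1}{2}e^2\right)
\end{equation}
in Gaussian units with $c=\hbar=1$. Combining this with Hod's bound
\cite{hod2} for an object of spin $J$, Bekenstein and Mayo conjectured
\begin{equation}\label{BM}
S\leq 2\pi\left(\sqrt{\mu^2R^2-J^2}-\frac{1}{2}e^2\right)
\end{equation}
(see also \cite{qiu}). They conjectured moreover that (\ref{BM}) cannot be
tightened without knowing the structure of the object, and to our knowledge it
has remained the best bound in terms of $\mu$, $R$, $e$ and $J$. Its
consequence for $S=0$ has been studied by Dain \cite{dain} and by Jaracz and
Khuri \cite{jk}. Gour \cite{gour} has proposed to replace $\mu$ by an internal
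energy, which depends on the structure and gives back (\ref{old}) for a
charged shell. The forms of Bekenstein's bound proved in quantum field theory
\cite{cas,lon,hlm} contain no Coulomb term.

The quantity $e^2/2R$ is the least Coulomb energy of the object, but a charged
object which does not fly apart must also be under stress. Does this lower the
entropy that it can hold? We shall show that it does, by a universal amount.
Instead of treating the object as a point charge, we follow its
energy-momentum tensor across a null plane, as Bousso \cite{bou1} did for an
object without exterior field (see also \cite{bfm}). The new steps are the
removal of the exterior field, an average over the null planes adapted to the
spin, and an inequality for the multipoles. We first go beyond (\ref{old})
with the second law of black hole thermodynamics, and then obtain the full
result from the quantum null energy condition.

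The object is at rest in Minkowski spacetime, within the sphere $r=R$, and its
own gravitational field is neglected. No symmetry is assumed. Since our final
inequalities are continuous in $R$, we may suppose that the object does not
touch the sphere. By equilibrium we mean that the expectation value
$T^{\alpha\beta}$ of the total energy-momentum tensor is conserved and
independent of time. Outside the object it is the tensor of a classical
stationary Maxwell field,
\begin{equation}\label{field}
\bE=-\nabla\sum_{l\geq 0}\phi_l ,\qquad \bB=-\nabla\sum_{l\geq 0}\psi_l ,
\end{equation}
where $\phi_l$ and $\psi_l$ are harmonic and homogeneous of degree $-l-1$. We
have $\phi_0=e/r$, $\psi_0=0$ and $\psi_1=\bM\cdot\bx/r^3$, the magnetic
moment $\bM$ and the other multipoles being arbitrary. The mass and the spin
include the contributions of this field,
\begin{equation}\label{muJ}
\mu=\int T^{00}d^3x ,\qquad J=\int (x^1T^{02}-x^2T^{01})d^3x\geq 0 ,
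\end{equation}
the third axis being taken along the spin. Conservation gives
$T^{i\alpha}=\partial_j(x^iT^{j\alpha})$ and $T^{\alpha\beta}=O(r^{-4})$,
whence von Laue's identities \cite{laue}
\begin{equation}\label{laue}
\int T^{0i}d^3x=0 ,\qquad \int T^{ij}d^3x=0 .
\end{equation}

For a unit vector $\bn$, we consider the null plane $t=\bn\cdot\bx$, generated
by $k=(1,\bn)$. Its points are $t=\lambda$, $\bx=\by+\lambda\bn$ with
$\by\cdot\bn=0$, and we put $\rho=|\by|$. The null energy
\begin{equation}\label{Tkk}
T_{kk}=T^{00}-2T^{0i}n_i+T^{ij}n_in_j
\end{equation}
does not depend on time, so integrals over the null plane with the measure
$d\lambda\, d^2y$ are integrals over space. By (\ref{laue}), we have
$\int T_{kk}d^3x=\mu$ for every $\bn$. A cut $\lambda=\gamma(\by)$ divides the
null plane into the parts $\lambda>\gamma$ and $\lambda<\gamma$. We denote by
$S_+[\gamma]$ and $S_-[\gamma]$ the entropies of the quantum fields on the two
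corresponding sides of the cut, with the vacuum value subtracted. We say that
the object is isolated, with entropy $S\geq 0$, if for all $\bn$ and for the
cuts which leave the whole object on one side we have, up to constants
independent of the cut,
\begin{equation}\label{iso}
(S_+,S_-)=\left\{\begin{array}{ll}
(S,0) & \mbox{if the object lies in }\lambda>\gamma ,\\
(0,S) & \mbox{if the object lies in }\lambda<\gamma .
\end{array}\right.
\end{equation}
In other words, the entropy is carried by the object and not by the classical
field (\ref{field}). This is the notion of an isolated system used in
\cite{bflw}, and it is implicit in the derivations of (\ref{old}). We shall
use the two cuts $\gamma=\mp h$ with
\begin{equation}\label{h}
h=\sqrt{R^2-\rho^2}\quad\mbox{for }\rho\leq R ,\qquad
h=0\quad\mbox{for }\rho\geq R ,
\end{equation}
which enclose exactly the ball $r\leq R$. Their corner at $\rho=R$ lies
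outside the object and can be rounded off with an arbitrarily small effect on
the integrals below.

Let the object first fall freely into a non-extremal Kerr-Newman black hole of
parameters $m$, $a$ and $q$, in the limit $m\rightarrow\infty$ with $a/m$ and
$q/m$ fixed. The curvature and the electromagnetic field of the hole then
disappear on the scale $R$, and the horizon becomes one of our null planes,
$S_+$ being the entropy outside it. To first order in Newton's constant $G$,
the Raychaudhuri equation gives the expansion
$8\pi G\int_\lambda^\infty T_{kk}d\lambda'$. The generalised second law, which
holds between any two successive cuts of the horizon \cite{wall}, requires
that the increase of ${\cal A}/4G$ from $-h$ to $h$ be at least $S$, where
${\cal A}$ is the area. This reads
\begin{equation}\label{gsl}
S\leq 2\pi\int (h+\chi)T_{kk}\,d^3x ,\qquad
\chi=\max\{-h,\min\{\lambda,h\}\} .
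\end{equation}
We take the mean $\langle\cdot\rangle$ over all the directions $\bn$ at fixed
$\bx$. As $\chi$ is odd in $\bn$, we have
$\langle\chi T_{kk}\rangle=-2T^{0i}\langle\chi n_i\rangle$, and by rotational
covariance $\langle\chi n_i\rangle$ is $x^i$ times a function of $r$. The flux
of $T^{0i}$ through each sphere vanishes, so the term in $\chi$ drops out. The
averaged null energy condition \cite{flpw,hkt} states that
$\int_{-\infty}^{\infty}T_{kk}d\lambda\geq 0$ on each generator. We may
therefore replace $h$ by $R$ on the disc $\rho<R$, which gives
\begin{equation}\label{gsl2}
S\leq 2\pi R\left(\mu-\Big\langle\int_{\rho>R}T_{kk}\,d^3x\Big\rangle\right).
\end{equation}
For $\rho>R$ we have $T_{kk}=|\bE_\perp+\bn\times\bB|^2/4\pi$, where
$\bE_\perp$ is the part of $\bE$ orthogonal to $\bn$. The Coulomb field
contributes $\int_{\rho>R}e^2\rho^2d^3x/4\pi r^6=3\pi e^2/16R$. The mean of
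the cross term is a rotation invariant linear form in the multipoles $l\geq 1$
and so vanishes, and the remaining term is non-negative. Hence
\begin{equation}\label{first}
S\leq 2\pi\left(\mu R-\frac{3\pi}{16}e^2\right) ,
\end{equation}
which is already stronger than (\ref{old}) since $3\pi/16\approx 0.589$.

The area in (\ref{gsl}) still responds to the exterior field which crosses the
horizon behind the object. We can remove this contribution by means of the
quantum null energy condition, which no longer refers to a black hole. It
states that, for any cut $\gamma$, any non-negative functions $f_1$ and $f_2$
of $\by$, and either sign,
\begin{equation}\label{qnec}
\left.\frac{\partial^2}{\partial s_1\partial s_2}
S_\pm[\gamma+s_1f_1+s_2f_2]\right|_{s_1=s_2=0}
\leq 2\pi\int f_1f_2\,T_{kk}(\gamma(\by),\by)\,d^2y .
\end{equation}
It was formulated in \cite{bflw}, where the part involving two distinct
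generators is deduced from strong subadditivity, and it has been proved in
quantum field theory in \cite{bfklw,bfkw,cf}. We draw two consequences from
it.

Firstly, we put $\sigma_\pm(s)=S_\pm[sh]$ for $-1\leq s\leq 1$. By
(\ref{iso}), the derivatives $\sigma_\pm'$ vanish at both ends of the interval
and $\sigma_\pm(\mp 1)-\sigma_\pm(\pm 1)=S$. Integrating by parts and using
(\ref{qnec}) with $f_1=f_2=h$, we get
\begin{equation}\label{twice}
S=\int_{-1}^{1}(1\pm s)\,\sigma_\pm''(s)\,ds
\leq 2\pi\int_{r\leq R}(h\pm\lambda)T_{kk}\,d^3x .
\end{equation}
Half the sum of these two inequalities is
\begin{equation}\label{chord}
S\leq 2\pi\int_{\rho\leq R}h\,p\;d^2y ,\qquad
p(\by)=\int_{-h}^{h}T_{kk}\,d\lambda .
\end{equation}
That a double integration of (\ref{qnec}) yields a bound of Bekenstein's type
is known \cite{bou2}, and (\ref{chord}) has the form found in \cite{bou1}.
What matters here is that only the interior of the sphere occurs in it,
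although $T_{kk}$ does not vanish outside. Secondly, we integrate (\ref{qnec})
from $s=-1$ to $s=1$ with $\gamma=sh$, $f_1=h$ and any $f_2\geq 0$ supported
in the disc $\rho<R$. The left-hand side gives the difference between the
first variations of $S_+$ along $f_2$ at the cuts $h$ and $-h$, and both
vanish by (\ref{iso}). So $\int f_2\,p\,d^2y\geq 0$, that is
\begin{equation}\label{pos}
p\geq 0 .
\end{equation}
We do not need $T_{kk}$ to be non-negative at each point.

From (\ref{chord}) and (\ref{pos}) we have
$S\leq 2\pi R\,(\mu-\int_{r>R}T_{kk}d^3x)$. The Maxwell tensor is traceless,
so $\langle T_{kk}\rangle=T^{00}+T^{ii}/3=4T^{00}/3$ for $r>R$. Denoting by
$U$ the field energy outside the sphere and by $\mathbf{d}$ the electric
dipole moment, we find
\begin{equation}\label{multi}
S\leq 2\pi R\left(\mu-\frac{4}{3}U\right)
\leq 2\pi\left(\mu R-\frac{2}{3}e^2
-\frac{4}{9}\,\frac{\mathbf{d}^2+\bM^2}{R^2}\right) ,
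\end{equation}
the higher multipoles giving further positive terms in $U$.

We now bring in the spin. Let $0\leq v\leq 1$ and $w=\sqrt{1-v^2}$. We
restrict $\bn$ to the plane $n_3=0$ and put $\bV=v(-n_2,n_1,0)$, so that
$\bV\cdot\bx=\bV\cdot\by$. For $\rho\leq R$, the Cauchy-Schwarz inequality
gives $wh+\bV\cdot\by\leq R$. Then (\ref{chord}) and (\ref{pos}) imply
\begin{equation}\label{tilt}
\frac{wS}{2\pi}\leq\int_{r\leq R}(R-\bV\cdot\bx)T_{kk}\,d^3x .
\end{equation}
When $\bn$ runs over the circle $n_3=0$, the mean of $T_{kk}$ is
$T^{00}+(T^{11}+T^{22})/2$ and the mean of $(\bV\cdot\bx)T_{kk}$ is
$v(x^1T^{02}-x^2T^{01})$. By (\ref{muJ}) and (\ref{laue}), the integrals of
these two means over all space are $\mu$ and $vJ$. Subtracting the exterior
parts, we obtain
\begin{equation}\label{spin}
\frac{wS}{2\pi}\leq\mu R-vJ-(RW-vJ_{ext}) ,
\end{equation}
where
\begin{align}
W&=\frac{1}{8\pi}\int_{r>R}\left(\bE^2+\bB^2+E_3^2+B_3^2\right)d^3x ,
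\label{W}\\
J_{ext}&=\frac{1}{4\pi}\int_{r>R}
\left(E_3\,\bx\cdot\bB-B_3\,\bx\cdot\bE\right)d^3x .\label{Jext}
\end{align}

The exterior field can carry a part $J_{ext}$ of the spin, so we need a lower
bound for $RW-vJ_{ext}$ which is valid for all values of the multipoles. We
take $R$ as the unit of length. We denote by $(f,g)$ the mean of $fg$ on the
unit sphere and by $\|f\|$ the associated norm, and we put
\[
\alpha_l^2=\|\phi_l\|^2+\|\psi_l\|^2 ,\qquad
\beta_l^2=\|\partial_3\phi_l\|^2+\|\partial_3\psi_l\|^2 .
\]
The functions $\partial_3\phi_l$ and $\partial_3\psi_l$ are harmonic and
homogeneous of degree $-l-2$, so they are multipoles of order $l+1$.
Multipoles of different orders are orthogonal, and
$\bx\cdot\bE=\sum(l+1)\phi_l$, $\bx\cdot\bB=\sum(l+1)\psi_l$. The radial
integrations then give
\begin{align}
W&=\frac{1}{2}\sum_{l\geq 0}
\left[(l+1)\alpha_l^2+\frac{\beta_l^2}{2l+1}\right] ,\label{Wl}\\
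J_{ext}&=\sum_{l\geq 0}J_l ,\qquad
J_l=\frac{l+2}{2l+1}
\left[(\partial_3\psi_l,\phi_{l+1})-(\partial_3\phi_l,\psi_{l+1})\right] .
\label{Jl}
\end{align}
For $l\geq 1$ we have $l+2\leq 2l+1$, and consequently
\begin{equation}\label{absorb}
vJ_l\leq\frac{l+2}{2l+1}\,v\beta_l\alpha_{l+1}
\leq\frac{v^2\beta_l^2}{2(2l+1)}+\frac{l+2}{2}\,\alpha_{l+1}^2 .
\end{equation}
These terms are absorbed by the corresponding terms of (\ref{Wl}). Discarding
the non-negative remainders in $\beta_l^2$ for $l\geq 2$, we are left with
\begin{equation}\label{left}
W-vJ_{ext}\geq\frac{1}{2}(\alpha_0^2+\beta_0^2)+\alpha_1^2
+\frac{w^2}{6}\beta_1^2-vJ_0 .
\end{equation}
From the expressions of $\phi_0$ and $\psi_1$, we have $\alpha_0^2=e^2$,
$\beta_0^2=e^2/3$, $J_0=2eM_3/3$ and
\[
\alpha_1^2\geq\|\psi_1\|^2\geq\frac{1}{3}M_3^2 ,\qquad
\beta_1^2\geq\|\partial_3\psi_1\|^2
=\frac{4}{5}M_3^2+\frac{3}{5}(M_1^2+M_2^2) .
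\]
By minimising with respect to $M_3$, we deduce
\begin{equation}\label{min}
W-vJ_{ext}\geq\frac{2}{3}e^2+\frac{5+2w^2}{15}M_3^2-\frac{2}{3}veM_3
\geq\left(\frac{2}{3}-\frac{5(1-w^2)}{15+6w^2}\right)e^2 .
\end{equation}
The last bracket exceeds $1/6+w/2$ by $(1-w)(6w^2-10w+5)/(30+12w^2)$, which is
non-negative because $6w^2-10w+5$ has no real root. Restoring $R$, we have
proved that
\begin{equation}\label{ext}
RW-vJ_{ext}\geq\left(\frac{1}{6}+\frac{w}{2}\right)e^2 .
\end{equation}

Inserting (\ref{ext}) into (\ref{spin}) gives
\begin{equation}\label{lin}
w\left(\frac{S}{2\pi}+\frac{1}{2}e^2\right)+vJ\leq\mu R-\frac{1}{6}e^2
\end{equation}
for all $v,w\geq 0$ with $v^2+w^2=1$. The maximum of the left-hand side is
$[(S/2\pi+e^2/2)^2+J^2]^{1/2}$. Every isolated object in equilibrium therefore
satisfies $\mu R\geq e^2/6+\sqrt{J^2+e^4/4}$, together with the entropy bound
\begin{equation}\label{bound}
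S\leq 2\pi\left[\sqrt{\left(\mu R-\frac{1}{6}e^2\right)^2-J^2}
-\frac{1}{2}e^2\right] .
\end{equation}
The derivative of $\sqrt{x^2-J^2}$ with respect to $x$ is at least one for
$x>J$, so (\ref{bound}) implies the simpler bound
\begin{equation}\label{simple}
S\leq 2\pi\left(\sqrt{\mu^2R^2-J^2}-\frac{2}{3}e^2\right) .
\end{equation}
Both are strictly stronger than (\ref{old}) and (\ref{BM}) whenever $e\neq 0$.

The coefficient $2/3$ is the best possible under our hypotheses, as is shown
by Poincar\'e's classical model \cite{poi} of a massless charged shell held by
a uniform tension. Its field is the Coulomb field for $r>R$, and
\begin{equation}\label{poi}
T^{00}=\frac{e^2}{8\pi R^4} ,\qquad T^{0i}=0 ,\qquad
T^{ij}=-\frac{e^2}{8\pi R^4}\,\delta^{ij}\qquad\mbox{for }r<R .
\end{equation}
The radial stress is continuous at $r=R$, so the total tensor is conserved. It
satisfies the dominant energy condition, and (\ref{iso}) and (\ref{qnec}) hold
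with $S=0$ and constant $S_\pm$. The mass is $\mu=e^2/6R+e^2/2R=2e^2/3R$ and
$J=0$, so equality holds in (\ref{bound}) and (\ref{simple}). We see also that
(\ref{bound}) is just (\ref{BM}) with the mass diminished by the energy
$e^2/6R$ stored in this tension. The hypothesis of equilibrium cannot be
dropped, since the same shell without tension, taken at an instant when it is
at rest, has $\mu R=e^2/2$.

In conclusion, the conjectured bound (\ref{BM}) holds for isolated, weakly
gravitating objects in equilibrium, whatever their shape and their multipoles,
but it is not the tightest one for them. There is no conflict with its
saturation by the Kerr-Newman black hole, which is held together by gravity
and to which (\ref{laue}) does not apply. We have not shown that (\ref{bound})
can be attained when $S$ or $J$ is different from zero. Our description of an
isolated object is an idealisation: like the derivations of (\ref{old}), it
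leaves out the vacuum polarisation around the object and the effects of the
thermal atmosphere \cite{uw,mmr}. Within this description, (\ref{bound})
follows from (\ref{qnec}) without any expansion in the charge, the spin or the
size of the object.

\begin{thebibliography}{99}

\bibitem{bm} J. D. Bekenstein and A. E. Mayo, Phys. Rev. D {\bf 61}, 024022
(2000), gr-qc/9903002.
\bibitem{hod1} S. Hod, Phys. Rev. D {\bf 61}, 024023 (2000), gr-qc/9903011.
\bibitem{lin1} B. Linet, Gen. Rel. Grav. {\bf 31}, 1609 (1999), gr-qc/9903064.
\bibitem{lin2} B. Linet, Phys. Rev. D {\bf 61}, 107502 (2000), gr-qc/9910088.
\bibitem{zas} O. B. Zaslavskii, Gen. Rel. Grav. {\bf 24}, 973 (1992).
\bibitem{bek} J. D. Bekenstein, Phys. Rev. D {\bf 23}, 287 (1981).
\bibitem{hod2} S. Hod, Phys. Rev. D {\bf 61}, 024018 (2000), gr-qc/9901035.
\bibitem{qiu} W. Qiu, B. Wang, R.-K. Su and E. Abdalla, Phys. Rev. D {\bf 64},
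027503 (2001).
\bibitem{dain} S. Dain, Phys. Rev. D {\bf 92}, 044033 (2015),
arXiv:1506.04159.
\bibitem{jk} J. S. Jaracz and M. A. Khuri, Phys. Rev. D {\bf 97}, 124026
(2018), arXiv:1802.04438.
\bibitem{gour} G. Gour, Class. Quantum Grav. {\bf 20}, 3403 (2003),
gr-qc/0302117.
\bibitem{cas} H. Casini, Class. Quantum Grav. {\bf 25}, 205021 (2008).
\bibitem{lon} R. Longo, {\it A Bekenstein-type bound in QFT}, Commun. Math.
Phys. {\bf 406} (2025).
\bibitem{hlm} S. Hollands, R. Longo and G. Morsella, {\it Bekenstein's bound
for wave packets}, arXiv:2602.03606.
\bibitem{bou1} R. Bousso, Phys. Rev. Lett. {\bf 90}, 121302 (2003),
hep-th/0210295.
\bibitem{bfm} R. Bousso, \'E. \'E. Flanagan and D. Marolf, Phys. Rev. D
{\bf 68}, 064001 (2003), hep-th/0305149.
\bibitem{laue} M. Laue, Ann. Phys. (Leipzig) {\bf 35}, 524 (1911).
\bibitem{bflw} R. Bousso, Z. Fisher, S. Leichenauer and A. C. Wall, Phys. Rev.
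D {\bf 93}, 064044 (2016), arXiv:1506.02669.
\bibitem{wall} A. C. Wall, Phys. Rev. D {\bf 85}, 104049 (2012).
\bibitem{flpw} T. Faulkner, R. G. Leigh, O. Parrikar and H. Wang, JHEP
{\bf 09}, 038 (2016), arXiv:1605.08072.
\bibitem{hkt} T. Hartman, S. Kundu and A. Tajdini, JHEP {\bf 07}, 066 (2017),
arXiv:1610.05308.
\bibitem{bfklw} R. Bousso, Z. Fisher, J. Koeller, S. Leichenauer and A. C.
Wall, Phys. Rev. D {\bf 93}, 024017 (2016), arXiv:1509.02542.
\bibitem{bfkw} S. Balakrishnan, T. Faulkner, Z. U. Khandker and H. Wang, JHEP
{\bf 09}, 020 (2019), arXiv:1706.09432.
\bibitem{cf} F. Ceyhan and T. Faulkner, Commun. Math. Phys. {\bf 377}, 999
(2020).
\bibitem{bou2} R. Bousso, {\it Black hole entropy and the Bekenstein bound},
arXiv:1810.01880.
\bibitem{poi} H. Poincar\'e, Rend. Circ. Mat. Palermo {\bf 21}, 129 (1906).
\bibitem{uw} W. G. Unruh and R. M. Wald, Phys. Rev. D {\bf 25}, 942 (1982).
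\bibitem{mmr} D. Marolf, D. Minic and S. F. Ross, Phys. Rev. D {\bf 69},
064006 (2004).

\end{thebibliography}

\end{document}
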